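\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\def\wt{\widetilde}
\def\wh{\widehat}
\def\up{\upharpoonright}
\def\cH{\mathcal H}
\def\cG{\mathcal G}
\def\cK{\mathcal K}
\def\cL{\mathcal L}
\def\cM{\mathcal M}
\def\gH{\mathfrak H}
\def\gN{\mathfrak N}
\def\gA{\mathfrak A}
\def\gD{\mathfrak D}
\def\gS{\mathfrak S}
\def\bC{\mathbb C}
\def\bR{\mathbb R}
\def\bT{\mathbb T}
\def\bZ{\mathbb Z}
\def\G{\Gamma}
\def\g{\gamma}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

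\begin{document}
\title[Boundary triplets with a given Weyl function]
{Boundary triplets for symmetric dual pairs with a given Weyl function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a simple symmetric operator and let $\Pi$ be an arbitrary boundary
triplet for the dual pair $\{A,A\}$. We describe all boundary triplets for
simple symmetric dual pairs whose Weyl functions agree with that of $\Pi$ on an
open set meeting both half-planes. Their symmetric operators are unitarily
equivalent to $A$, the triplets are similar to $\Pi$, and their unitary
equivalence classes correspond bijectively to the positive invertible elements
of the commutant of $A$. The main operator is determined up to unitary
equivalence if and only if the Weyl function satisfies no algebraic Riccati
equation with a nonzero quadratic coefficient.

For finite deficiency indices, agreement in one half-plane suffices if the
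absolutely continuous spectral measures of two self-adjoint extensions vanish on
a common set of positive Lebesgue measure. For infinite indices this is true
under a trace class condition and false without it. These results extend a
theorem of Hassi, Malamud and Mogilevskii from special boundary triplets to
arbitrary ones.
\end{abstract}

\maketitle

\section{Introduction}
Let $A$ be a closed simple symmetric operator in a Hilbert space $\gH$. If the
deficiency indices of $A$ are equal, then $A^*$ has an ordinary boundary triplet,
and the Weyl function $M(\cdot)$ is a complete unitary invariant of this triplet
\cite{DM91,DM95}; for $Q$-functions this goes back to \cite{KrL73,LT77}.
Non-self-adjoint boundary conditions lead to the wider class of boundary triplets
$\Pi=\{\cH_0\oplus\cH_1,\G,\G^\top\}$ for dual pairs \cite{LS83,MM02}. For a
general simple dual pair the Weyl function $M_\Pi(\cdot)$ determines $\Pi$ and its
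main operator $A_0=\ker\G_0$ only up to weak similarity \cite{MM99}, which may
change the spectrum. The same happens for linear systems \cite{Aro79}.

Hassi, Malamud and Mogilevskii \cite{HMM} studied the symmetric dual pairs
$\{A,A\}$. For these the Weyl functions are the transforms
\begin{equation}\label{lft}
M_\Pi(z)=(X_{10}+X_{11}M(z))(X_{00}+X_{01}M(z))^{-1},
\end{equation}
where $X=(X_{kl})$ is any boundedly invertible block operator. Among them are the
functions
\begin{equation}\label{BKC}
M_\Pi(z)=C+K^*(B-M(z))^{-1}K .
\end{equation}
The main result of that paper \cite[Theorem 3.9]{HMM} concerns two functions
\eqref{BKC} with $C=0$. It yields unitary equivalence if they agree on an open set
meeting both half-planes. It also does so if they agree on an open subset of
$\bC_+$ and a further condition holds, for instance that the absolutely continuous
spectral measure of neither reference self-adjoint extension is equivalent to the
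Lebesgue measure. The general functions \eqref{lft} and \eqref{BKC} were left
open in \cite[Remark 3.12]{HMM}.

The closest later work is the preprint of Jur\v{s}\.{e}nas \cite{Jur25}. It
contains a criterion for unitary equivalence of two triplets with the same Weyl
function, expressed through the boundary mappings of both triplets (see
Remark \ref{rem:jur}), and applies it to linear fractional transforms. It also
asserts \cite[Theorem 4.3]{Jur25} that weak similarity can be replaced by
similarity for all minimal triplets of dual pairs in Kre\u{\i}n spaces. The proof,
however, extends a densely defined isometry of Kre\u{\i}n spaces to a bounded
operator, which is not always possible, and the assertion fails even in Hilbert
spaces (Example \ref{ex:dual}). We shall see that it is true for symmetric dual
pairs in Hilbert spaces, as a part of the solution of the following problem.

\emph{Given an arbitrary boundary triplet $\Pi$ for $\{A,A\}$, find all triplets
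for simple symmetric dual pairs with the same Weyl function. Decide from the Weyl
function alone whether it determines $A_0$ up to unitary equivalence, and find
out when its values in one half-plane suffice.}

We allow nondensely defined operators and arbitrary deficiency indices. The
results are as follows.

(i) Suppose that two Weyl functions agree on an open set meeting both
half-planes. Then, with no further hypothesis, \emph{the symmetric operators are
unitarily equivalent} and the triplets are similar. The unitary equivalence
classes of triplets with a given Weyl function are parametrized by the positive
invertible elements of the commutant of $A$, and the norm of the similarity is
computed exactly (Theorem \ref{th:main}).

(ii) The values of $M_\Pi$ on such a set determine $A_0$ up to unitary equivalence
\emph{if and only if} every identity
\begin{equation}\label{ric}
X_{10}+X_{11}M_\Pi(z)=M_\Pi(z)X_{00}+M_\Pi(z)X_{01}M_\Pi(z)
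\end{equation}
with constant bounded coefficients has $X_{01}=0$ (Theorem \ref{th:ext} and
Corollary \ref{cor:ric}).

(iii) One half-plane suffices in (i) if the two symmetric operators have
self-adjoint extensions with no absolutely continuous spectrum on a common set of
positive measure, and the boundary conditions of these extensions differ by a
trace class operator. The last requirement is void for finite deficiency indices.
One half-plane also suffices if both characteristic functions are unitary on a
common set of positive measure (Theorem \ref{th:half}). For the functions
\eqref{BKC} with $C=0$ we give a necessary and sufficient condition
(Corollary \ref{cor:special}).

The last section shows that these statements cannot be strengthened in the natural
ways. For the functions \eqref{BKC}, similarity cannot be replaced by unitary
equivalence (Proposition \ref{pr:two}), and the common set in (iii) cannot be
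replaced by two different sets (Proposition \ref{pr:sets}). Finally, the trace
class condition cannot be omitted, even if both self-adjoint extensions have purely
singular spectrum (Theorem \ref{th:inf}).

\textbf{Notation.} All Hilbert spaces are separable. We write $[\cH_0,\cH_1]$ and
$[\cH]$ for spaces of bounded operators, $\gS_1$ for the trace class, and $P_\cL$
for the orthogonal projection onto $\cL$. An isomorphism is a bounded linear
bijection. Operators are identified with their graphs, and $\wt S:=S\oplus S$. The
Lebesgue measure on $\bR$ is denoted by $m$. Statements of \cite{HMM} are numbered
as in its arXiv version.

\section{Preliminaries}
\subsection{Symmetric operators}
For the general facts on linear relations used below see \cite{BHS}. Let $A$ be a
closed symmetric operator in $\gH\ne\{0\}$ and let $A^*\subset\gH\oplus\gH$ be the
adjoint relation. Put $\gN_z=\ker(A^*-z)$ and $\wh\gN_z=\{\{f,zf\}:f\in\gN_z\}$.
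For nonreal $z$ one has $\ran(A^*-z)=\gH$ and von Neumann's formula
\begin{equation}\label{vN}
A^*=A\dotplus\wh\gN_z\dotplus\wh\gN_{\bar z},
\end{equation}
in which the sum is orthogonal for $z=i$. The operator $A$ is \emph{simple} if the
subspaces $\gN_z$, $z\in\bC\setminus\bR$, span a dense subset of $\gH$.

A subspace $\cL$ \emph{reduces} a relation $R$ if $\wt P_\cL R\subset R$. The
\emph{commutant} of $A$ is
\[
\gA(A)=\{Y\in[\gH]:\ \wt YA\subset A,\ \wt YA^*\subset A^*\}.
\]
The second inclusion is equivalent to $\wt Y^*A\subset A$. Thus $Y\in\gA(A)$ if and
only if $\wt Y$ commutes with $P_A$. Consequently $\gA(A)$ is a von Neumann
algebra, and its orthogonal projections are those onto the subspaces reducing $A$.
We denote by $\gA_+(A)$ the set of its positive boundedly invertible elements.

\subsection{Boundary triplets and Weyl families}
\begin{definition}[\cite{LS83,MM02}]
A boundary triplet $\Pi=\{\cH_0\oplus\cH_1,\G,\G^\top\}$ for $\{A,A\}$ consists of
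Hilbert spaces $\cH_0,\cH_1$ and linear surjections
$\G=\{\G_0,\G_1\}:A^*\to\cH_0\oplus\cH_1$ and
$\G^\top=\{\G_0^\top,\G_1^\top\}:A^*\to\cH_1\oplus\cH_0$ such that
\begin{equation}\label{green}
(f',g)-(f,g')=(\G_1\wh f,\G_0^\top\wh g)-(\G_0\wh f,\G_1^\top\wh g)
\end{equation}
for all $\wh f=\{f,f'\}$ and $\wh g=\{g,g'\}$ in $A^*$.
\end{definition}

Put $\cG=\cH_0\oplus\cH_1$. The mapping $\G$ is bounded and $\ker\G=A$
\cite{MM02}. The closed extensions of $A$ contained in $A^*$ are the relations
$A_\Theta=\G^{-1}\Theta$, where $\Theta$ is a closed subspace of $\cG$. By
\eqref{vN} with $z=i$, for every bounded surjection $\G:A^*\to\cG$ with kernel $A$
there is a unique isomorphism $H=H^*$ of $\cG$ such that
\begin{equation}\label{gram}
(f',g)-(f,g')=i(H\G\wh f,\G\wh g),\qquad \wh f,\wh g\in A^*.
\end{equation}
We call $H$ the \emph{Gram operator}. Identity \eqref{green} says that
$\{-\G_1^\top,\G_0^\top\}=-iH\G$. Hence every such $\G$ belongs to exactly one
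boundary triplet.

For nonreal $z$ let $\cM(z)=\G\wh\gN_z\subset\cG$. This is the \emph{Weyl family}
of $\Pi$. If $z\in\rho(A_0)$, where $A_0=\ker\G_0$, then $\cM(z)$ is the graph of
an operator $M_\Pi(z)\in[\cH_0,\cH_1]$, the value of the \emph{Weyl function}.
Working with $\cM$, as in \cite{Jur25}, avoids any assumption on $\rho(A_0)$; see
also \cite{Wang} for this geometric point of view.

By \eqref{vN}, $\cM(z)$ is closed, $\cG=\cM(z)\dotplus\cM(\bar z)$, and the formula
$\g(z)\G\{f,zf\}=f$ defines an isomorphism $\g(z):\cM(z)\to\gN_z$. From
\eqref{gram} we get
\begin{equation}\label{kernel}
(z-\bar w)(\g(z)x,\g(w)y)=i(Hx,y),\qquad x\in\cM(z),\ y\in\cM(w).
\end{equation}
So for $z\in\bC_+$ the form $(H\cdot,\cdot)$ is uniformly positive on $\cM(z)$ and
uniformly negative on $\cM(\bar z)$, and these subspaces are orthogonal with
respect to it. In other words, they form a fundamental decomposition of the
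Kre\u{\i}n space $(\cG,(H\cdot,\cdot))$. In particular,
\begin{equation}\label{orth}
H\cM(z)=\cM(\bar z)^\perp,\qquad z\in\bC\setminus\bR.
\end{equation}
Equip $\cG_\pm=\cM(\pm i)$ with the inner products $\pm(H\cdot,\cdot)$. For
$z\in\bC_+$ let $W(z)\in[\cG_+,\cG_-]$ be the angular operator of $\cM(z)$. Then
$\|W(z)\|<1$, and the operators
\[
\Phi(z)x=x+W(z)x\quad(x\in\cG_+),\qquad
\Phi(\bar z)y=y+W(z)^*y\quad(y\in\cG_-)
\]
have ranges $\cM(z)$ and $\cM(\bar z)$. Up to constant unitary factors, $W$ depends
only on $A$. It is the \emph{characteristic function} of $A$.

\begin{lemma}\label{lem:prel}
{\rm(i)} $\cG=\cM(z_+)\dotplus\cM(z_-)$ for all $z_\pm\in\bC_\pm$.

{\rm(ii)} A nonreal $z$ is an eigenvalue of $A_\Theta$ if and only if
$\Theta\cap\cM(z)\neq\{0\}$. It lies in $\rho(A_\Theta)$ if and only if
$\cG=\Theta\dotplus\cM(z)$.

{\rm(iii)} The functions $\Phi(z)$ and $\g(z)\Phi(z)$ are holomorphic in $\bC_\pm$.

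{\rm(iv)} Let $A$ be simple and let $\Lambda$ be dense in $\bC\setminus\bR$. Then
the subspaces $\gN_z$, $z\in\Lambda$, span a dense subset of $\gH$, and the
subspaces $\wh\gN_z$, $z\in\Lambda$, span a dense subset of $A^*$.
\end{lemma}
\begin{proof}
(i) This follows from $\|W(z)\|<1$.

(ii) The mapping $\{f,f'\}\mapsto f'-zf$ takes $A^*$ onto $\gH$ and has kernel
$\wh\gN_z$. It remains to apply $\G$, which is injective on $\wh\gN_z$.

(iii) By (i) and (ii), $\bC_\pm\subset\rho(A_{\cG_\mp})$. For $x\in\cG_\pm$ and
$z\in\bC_\pm$ put
\[
f=\g(\pm i)x,\qquad f_z=f+(z\mp i)(A_{\cG_\mp}-z)^{-1}f .
\]
Then $\{f_z,zf_z\}-\{f,\pm if\}\in A_{\cG_\mp}$. Hence $\G\{f_z,zf_z\}=\Phi(z)x$
and $f_z=\g(z)\Phi(z)x$.

(iv) By (iii) the two closed spans do not depend on $\Lambda$. This proves the
first statement. If $\{f,f'\}\in A^*$ is orthogonal to all $\wh\gN_z$, then it lies
in $A$ by \eqref{vN}. For $f_z\in\gN_z$ we then have
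$0=(f,f_z)+(f',zf_z)=(1+\bar z^2)(f,f_z)$. By the first statement $f=0$, and so
$f'=0$.
\end{proof}

\emph{From now on $A^{(j)}$, $j\in\{1,2\}$, is a closed simple symmetric operator in
$\gH_j$, and $\Pi_j$ is a boundary triplet for $\{A^{(j)},A^{(j)}\}$. The space
$\cG$ is the same for both triplets.} The associated objects carry the index $j$.
By \eqref{orth}, for $X\in[\cG]$,
\begin{equation}\label{incl}
X\cM_1(z)\subset\cM_2(z)\iff
(H_2X\Phi_1(z)x,\Phi_2(\bar z)y)=0\ \text{ for all }x,y.
\end{equation}
The expression on the right is holomorphic in $z$. So if this inclusion, or the
equality $\cM_1(z)=\cM_2(z)$, holds on a nonempty open subset of $\bC_+$ or
$\bC_-$, then it holds in that whole half-plane.

\begin{definition}
The triplets $\Pi_1$ and $\Pi_2$ are \emph{similar} by means of an isomorphism
$S:\gH_1\to\gH_2$ if
\begin{equation}\label{sim}
\wt SA^{(1)*}=A^{(2)*},\qquad \G^{(2)}\wt S\up A^{(1)*}=\G^{(1)}.
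\end{equation}
They are \emph{unitarily equivalent} if this holds with a unitary $S$.
\end{definition}

If \eqref{sim} holds, then $\wt SA^{(1)}_\Theta=A^{(2)}_\Theta$ for every $\Theta$.
Moreover, $\cM_1=\cM_2$ and $S\g_1(z)=\g_2(z)$ for all nonreal $z$. Since $A^{(1)}$
is simple, $S$ is unique.

\subsection{Ordinary boundary triplets}\label{ss:ord}
A triplet is \emph{ordinary} if $\cH_0=\cH_1=:\cK$ and $\G^\top=\G$. We write it as
$\{\cK,\dot\G_0,\dot\G_1\}$. Its Weyl function $M$ is a Nevanlinna function: it is
holomorphic off $\bR$, $M(\bar z)=M(z)^*$, and $\im M(z)\ge0$ in $\bC_+$. We need
three known facts; see \cite{DM91,DM95,BHS}.

(F1) If $A_0$ is a self-adjoint extension of $A$ (possibly a relation) and
$\iota:\cK\to\gN_i$ is an isomorphism, then there is an ordinary triplet with
$\ker\dot\G_0=A_0$ and $M(z)=\iota^*\bigl(z+(1+z^2)(A_0-z)^{-1}\bigr)\iota$. Here
$\iota$ is regarded as an operator into $\gH$.

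(F2) Every scalar Nevanlinna function with $\im M(i)>0$ is the Weyl function of an
ordinary triplet of a simple symmetric operator.

(F3) Let $A$ be simple, let $E^{ac}$ be the absolutely continuous part of the
spectral measure of (the operator part of) $\ker\dot\G_0$, and let $\delta$ be a
Borel set. Then $E^{ac}(\delta)=0$ if and only if, for every $h\in\cK$, the
nontangential limit of $(M(z)h,h)$ is real a.e.\ on $\delta$. This is
\cite[Proposition 2.7]{HMM} combined with Fatou's theorem.

\section{Similarity and unitary equivalence of boundary triplets}
\subsection{Basic lemma}
The proof below adapts the familiar square root argument which shows that
$*$-representations of $C^*$-algebras are bounded.

\begin{lemma}\label{lem:basic}
Let $\cM_1(z)=\cM_2(z)=:\cM(z)$ for all nonreal $z$, and put $T=H_1^{-1}H_2$. Then
$T\cM(z)=\cM(z)$, and $T$ is positive with respect to an equivalent inner product on
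$\cG$. Moreover, there is an isomorphism $S:\gH_1\to\gH_2$ such that
\begin{equation}\label{ST}
S\g_1(z)x=\g_2(z)x,\qquad S^*S\g_1(z)x=\g_1(z)Tx
\end{equation}
for all nonreal $z$ and all $x\in\cM(z)$.
\end{lemma}
\begin{proof}
By \eqref{orth}, $H_1\cM(z)=H_2\cM(z)$, that is, $T\cM(z)=\cM(z)$. Write
$x=x_++x_-$ with $x_\pm\in\cM(\pm i)$ and put
\[
\langle x,y\rangle_j=(H_jx_+,y_+)-(H_jx_-,y_-).
\]
Both inner products are equivalent to the original one, and
$\langle Tx,y\rangle_1=\langle x,y\rangle_2$. Hence $T$ is self-adjoint for
$\langle\cdot,\cdot\rangle_1$, and $\sigma(T)\subset[a,b]$ with $0<a\le b<\infty$.

Let $\varphi$ be a real continuous function on $[a,b]$. Then $\varphi(T)$ is a norm
limit of real polynomials in $T$. Since $H_1T=T^*H_1$, it follows that
\begin{equation}\label{phi}
\varphi(T)\cM(z)\subset\cM(z),\qquad H_1\varphi(T)=\varphi(T)^*H_1 .
\end{equation}
Fix a dense set $\Lambda\subset\bC\setminus\bR$ containing no pair of conjugate
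points. Take finitely many $z_k\in\Lambda$ and $x_k\in\cM(z_k)$, and put
$f_j=\sum_k\g_j(z_k)x_k$. By \eqref{kernel} and \eqref{phi},
\[
\Bigl\|\sum_k\g_1(z_k)\varphi(T)x_k\Bigr\|^2
=\sum_{k,l}\frac{i(H_1\varphi(T)^2x_k,x_l)}{z_k-\bar z_l}.
\]
For $\varphi(t)=\sqrt{b-t}$ we have $H_1\varphi(T)^2=bH_1-H_2$, so the right side
equals $b\|f_1\|^2-\|f_2\|^2$. For $\varphi(t)=\sqrt{t-a}$ it equals
$\|f_2\|^2-a\|f_1\|^2$. Therefore
\[
a\|f_1\|^2\le\|f_2\|^2\le b\|f_1\|^2 .
\]
By Lemma \ref{lem:prel}(iv), the mapping $f_1\mapsto f_2$ extends to an isomorphism
$S$ of $\gH_1$ onto $\gH_2$. The first equality in \eqref{ST} holds for
$z\in\Lambda$. It extends to all nonreal $z$ by Lemma \ref{lem:prel}(iii), because
$\Phi$ is determined by the family $\cM$.

Finally, for $w\ne\bar z$ and $y\in\cM(w)$, formula \eqref{kernel} gives
\[
(S^*S\g_1(z)x,\g_1(w)y)=\frac{i(H_2x,y)}{z-\bar w}=(\g_1(z)Tx,\g_1(w)y).
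\]
The second equality in \eqref{ST} now follows from Lemma \ref{lem:prel}(iv).
\end{proof}

\subsection{Description of all triplets with a given Weyl family}
Let $\Pi$ be a triplet for $\{A,A\}$ and let $G\in\gA_+(A)$. Since
$G^{\pm1/2}\in\gA(A)$, the collection
\[
\Pi^G=\{\cG,\ \G\wt G^{-1/2},\ \G^\top\wt G^{1/2}\}
\]
is again a boundary triplet for $\{A,A\}$, and $\Pi$ is similar to $\Pi^G$ by means
of $G^{1/2}$. Our main theorem says that there is no other source of nonuniqueness.

\begin{theorem}\label{th:main}
Let $A^{(j)}$ be a simple symmetric operator and let $\Pi_j$ be an arbitrary
boundary triplet for $\{A^{(j)},A^{(j)}\}$, $j\in\{1,2\}$. The following statements
are equivalent:
\begin{enumerate}\def\labelenumi{\rm(\roman{enumi})}
\item $\cM_1(z)=\cM_2(z)$ on an open set meeting both $\bC_+$ and $\bC_-$;
\item $\Pi_1$ and $\Pi_2$ are similar by means of an isomorphism $S$;
\item $\Pi_2$ is unitarily equivalent to $\Pi_1^G$ for some $G\in\gA_+(A^{(1)})$.
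\end{enumerate}
If they hold, then $A^{(1)}$ and $A^{(2)}$ are unitarily equivalent. The operator
$G$ is unique and equals $S^*S$. For any $z_\pm\in\bC_\pm$,
\begin{equation}\label{spec}
\sigma(G)=\sigma(H_1^{-1}H_2)
=\sigma\bigl(G\up\gN^{(1)}_{z_+}\bigr)\cup\sigma\bigl(G\up\gN^{(1)}_{z_-}\bigr).
\end{equation}
In particular, $\|S\|^2$ and $\|S^{-1}\|^{-2}$ are the largest and the smallest
points of $\sigma(H_1^{-1}H_2)$.
\end{theorem}
\begin{proof}
If (iii) holds by means of a unitary $U$, then (ii) holds with $S=UG^{1/2}$. Since
$S$ is unique, so is $G=S^*S$. We have already seen that (ii) implies (i).

Assume (i). By the remark after \eqref{incl}, the families agree on
$\bC\setminus\bR$. Let $S$ and $T$ be as in Lemma \ref{lem:basic}. By \eqref{ST},
$\wt S$ maps $\wh\gN_z^{(1)}$ onto $\wh\gN_z^{(2)}$, and $\G^{(2)}\wt S=\G^{(1)}$ on
$\wh\gN_z^{(1)}$. Lemma \ref{lem:prel}(iv) gives \eqref{sim}.

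Put $G=S^*S$. By \eqref{ST}, $G$ leaves every $\gN_z^{(1)}$ invariant. Hence
$\wt GA^{(1)*}\subset A^{(1)*}$, again by Lemma \ref{lem:prel}(iv). Since $G=G^*$,
this means that $G\in\gA_+(A^{(1)})$. The unitary operator $U=SG^{-1/2}$ therefore
satisfies
\[
\wt UA^{(1)*}=A^{(2)*},\qquad
\G^{(2)}\wt U=\G^{(1)}\wt G^{-1/2}\ \text{ on }A^{(1)*}.
\]
This proves (iii), and taking adjoints we get $\wt UA^{(1)}=A^{(2)}$.

For continuous $\varphi$ on $\bR$, \eqref{ST} yields
$\varphi(G)\g_1(z)x=\g_1(z)\varphi(T)x$. If $\varphi(T)=0$, then $\varphi(G)=0$ by
simplicity. If $\varphi(G)$ vanishes on $\gN^{(1)}_{z_+}$ and on $\gN^{(1)}_{z_-}$,
then $\varphi(T)=0$ by Lemma \ref{lem:prel}(i). Thus the same continuous functions
vanish on the three compact sets in \eqref{spec}, and so the sets coincide.
\end{proof}

\begin{remark}\label{rem:jur}
Suppose only that $\cM_1=\cM_2$ in $\bC_+$. Then $\Pi_1$ and $\Pi_2$ are unitarily
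equivalent if and only if $H_1=H_2$. Necessity is clear from \eqref{gram}, and
sufficiency follows from \eqref{orth} and \eqref{spec}. In different notation this
is the criterion of \cite[Section 4]{Jur25}. By \eqref{spec}, when the families agree
in both half-planes it is enough to know that $\sigma(H_1^{-1}H_2)=\{1\}$.
\end{remark}

\subsection{Unitary equivalence of proper extensions}
The commutant of $A$ can be read off from the Weyl family. Put
\[
\gA(\cM)=\{X\in[\cG]:\ X\cM(z)\subset\cM(z)\ \text{for all}\ z\in\bC\setminus\bR\}.
\]

\begin{lemma}\label{lem:alg}
Let $A$ be simple. The formula $\pi(Y)\G=\G\wt Y\up A^*$ defines an algebra
isomorphism $\pi$ of $\gA(A)$ onto $\gA(\cM)$.
\end{lemma}
\begin{proof}
For $Y\in\gA(A)$ the operator $\wt Y$ leaves $A$, $A^*$ and all $\wh\gN_z$
invariant. So $\pi$ is a well defined homomorphism into $\gA(\cM)$. It is injective,
since $Y\g(z)x=\g(z)\pi(Y)x$ and $A$ is simple.

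Let $X$ be invertible in $\gA(\cM)$. Then $X^{-1}\G$ defines a triplet for $\{A,A\}$
with Weyl family $\cM$. Theorem \ref{th:main} gives an isomorphism $S$ with
$\wt SA^*=A^*$, $\wt SA=A$ and $X^{-1}\G\wt S=\G$ on $A^*$. Thus $S\in\gA(A)$ and
$\pi(S)=X$. Since the unital Banach algebra $\gA(\cM)$ is spanned by its invertible
elements, $\pi$ is onto.
\end{proof}

We say that $\cM$ \emph{determines $A_\Theta$ up to unitary equivalence} if
$A'_\Theta$ is unitarily equivalent to $A_\Theta$ for every simple symmetric $A'$ and
every triplet for $\{A',A'\}$ with Weyl family $\cM$.

\begin{theorem}\label{th:ext}
Let $A$ be simple, let $\Pi$ be a boundary triplet for $\{A,A\}$, and let
$\rho(A_\Theta)\ne\emptyset$. The following statements are equivalent:
\begin{enumerate}\def\labelenumi{\rm(\roman{enumi})}
\item $\cM$ determines $A_\Theta$ up to unitary equivalence;
\item every subspace which reduces $A$ also reduces $A_\Theta$;
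\item $X\Theta\subset\Theta$ for every $X\in\gA(\cM)$.
\end{enumerate}
If they fail, then the extensions $A'_\Theta$ fall into a continuum of unitary
equivalence classes.
\end{theorem}
\begin{proof}
The algebra $\gA(A)$ is the norm closed span of its orthogonal projections. So (ii)
means that $\wt YA_\Theta\subset A_\Theta$ for all $Y\in\gA(A)$. By
Lemma \ref{lem:alg} this is (iii).

By Theorem \ref{th:main}, the relations $A'_\Theta$ are, up to unitary equivalence,
exactly the relations $\wt G^{1/2}A_\Theta$ with $G\in\gA_+(A)$. If (ii) holds, all of
them equal $A_\Theta$, which gives (i).

If (ii) fails, then some orthogonal projection $P\in\gA(A)$ does not commute with
$R=(A_\Theta-\lambda)^{-1}$, where $\lambda\in\rho(A_\Theta)$. For $t>0$ take
$G^{1/2}=tP+(I-P)$. The resolvent $R_t=G^{1/2}RG^{-1/2}$ of $\wt G^{1/2}A_\Theta$ at
$\lambda$ satisfies
\[
\|R_t\|\ge\max\{t\|PR(I-P)\|,\ t^{-1}\|(I-P)RP\|\}.
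\]
So the unitary invariant $\|R_t\|$ is a continuous unbounded function of $t$, and it
takes a continuum of values.
\end{proof}

\begin{corollary}\label{cor:ric}
Let $A$ be simple and let $\Omega\subset\rho(A_0)\setminus\bR$ be an open set meeting
both half-planes. Then $M_\Pi\up\Omega$ determines $A_0$ up to unitary equivalence if
and only if $X_{01}=0$ whenever operators $X_{kl}\in[\cH_l,\cH_k]$ satisfy \eqref{ric}
for all $z\in\Omega$.
\end{corollary}
\begin{proof}
Identity \eqref{ric} says that $X=(X_{kl})$ leaves $\gr M_\Pi(z)$ invariant. By the
remark after \eqref{incl}, it holds on $\Omega$ if and only if $X\in\gA(\cM)$. Apply
Theorem \ref{th:ext} with $\Theta=\{0\}\oplus\cH_1$.
\end{proof}

In particular, if $A$ is irreducible, then its Weyl family determines every
$A_\Theta$ up to unitary equivalence, because every $G$ is scalar.

\section{Weyl functions which agree in one half-plane}
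\subsection{Arbitrary boundary triplets}
Without additional assumptions, agreement in $\bC_+$ does not imply similarity
\cite[Section 5]{HMM}. By Theorem \ref{th:main}, the question is whether the agreement
propagates to $\bC_-$. The main difficulty is the quadratic term in \eqref{ric}.

We identify each of the half-planes $\bC_\pm$ with the unit disc by
$z\mapsto(z\mp i)/(z\pm i)$, and $H^p$ denotes the Hardy class of the disc. Let $\nu$ be
the normalized Lebesgue measure on the unit circle $\bT$. For a Borel set
$\delta\subset\bR$ let $\mathcal P(\delta)$ be the linear space of scalar functions on
$\bC\setminus\bR$ which belong to $H^{1/4}$ in each half-plane and whose nontangential
limits from above and from below agree a.e.\ on $\delta$. A nonzero $H^p$ function has
nonzero boundary values a.e.\ \cite{Dur}. So if $m(\delta)>0$, a function in
$\mathcal P(\delta)$ which vanishes in $\bC_+$ also vanishes in $\bC_-$.

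\begin{lemma}\label{lem:trace}
Let $M_j$ be a Nevanlinna function with values in $[\cK_j]$, $j\in\{1,2\}$. Suppose that
for each $h\in\cK_j$ the boundary values of $(M_j(z)h,h)$ are real a.e.\ on $\delta$. Then
all functions
\[
(M_j(z)h,k)\qquad\text{and}\qquad
\psi_Y(z)=(M_2(z)YM_1(z)h,k),\quad Y\in\gS_1(\cK_1,\cK_2),
\]
with $h,k$ in the appropriate spaces, belong to $\mathcal P(\delta)$.
\end{lemma}
\begin{proof}
We work in either half-plane. Integrals are taken with respect to $\nu$ over a circle of
radius $r<1$, and the constants $c$ do not depend on $r$. If $\phi$ is holomorphic in
the disc and $\im\phi$ does not change sign, then
$\int|\phi|^{1/2}\le\sqrt2\,|\phi(0)|^{1/2}$ (Smirnov's inequality, see \cite{Dur}).
Polarizing for unit vectors and rescaling, we get
\begin{equation}\label{smir}
\int|(M_j(\cdot)h,k)|^{1/2}\le c\,\|h\|^{1/2}\|k\|^{1/2}.
\end{equation}
Since $M_j(\bar z)=M_j(z)^*$, polarization also shows that the two boundary values of
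$(M_j(z)h,k)$ agree a.e.\ on $\delta$. So these functions and products of two of them lie
in $\mathcal P(\delta)$. In particular $\psi_Y\in\mathcal P(\delta)$ if $Y$ has finite
rank.

Fix $h,k$. Write a finite rank $Y$ as $\sum_n(\cdot,u_n)v_n$, where
$\sum\|u_n\|^2=\sum\|v_n\|^2=\|Y\|_{\gS_1}$. Then $|\psi_Y|^2\le s_1s_2$, where
\[
s_1=\sum_n|(M_1(\cdot)h,u_n)|^2,\qquad s_2=\sum_n|(M_2(\cdot)v_n,k)|^2 .
\]
Let $\varepsilon_n$ be independent random signs. Khinchin's inequality with exponent
$1/2$ and \eqref{smir} give
\[
\int s_1^{1/4}\le c\,\mathbb E\int\Bigl|\Bigl(M_1(\cdot)h,\sum_n\varepsilon_nu_n\Bigr)\Bigr|^{1/2}
\le c\,\mathbb E\Bigl\|\sum_n\varepsilon_nu_n\Bigr\|^{1/2}\le c\,\|Y\|_{\gS_1}^{1/4}.
\]
The same estimate holds for $s_2$. By the Cauchy--Schwarz inequality,
\[
\int|\psi_Y|^{1/4}\le c\,\|Y\|_{\gS_1}^{1/4},
\]
with $c$ independent of $Y$. By approximation this holds for all $Y\in\gS_1$, so
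$\psi_Y\in H^{1/4}$. If finite rank operators $Y_n$ tend to $Y$ in $\gS_1$, the same
estimate shows that both boundary functions of $\psi_{Y_n}$ tend to those of $\psi_Y$
in $L^{1/4}(\nu)$, hence a.e.\ along a subsequence. Thus $\psi_Y\in\mathcal P(\delta)$.
\end{proof}

A contractive holomorphic operator function and its adjoint have strong nontangential
limits a.e.\ \cite[Section V.2]{NF}. This defines the boundary values $W_j(t)$ of the
characteristic functions.

\begin{theorem}\label{th:half}
Let $A^{(j)}$ be a simple symmetric operator and let $\Pi_j$ be an arbitrary boundary
triplet for $\{A^{(j)},A^{(j)}\}$, $j\in\{1,2\}$. Let $\cM_1(z)=\cM_2(z)$ on a nonempty
open subset of $\bC_+$. Suppose that for some Borel set $\delta$ with $m(\delta)>0$ one of
the following conditions holds:

{\rm(b1)} there are self-adjoint extensions $A^{(j)}_{\Theta_j}$ whose spectral measures
satisfy $E_1^{ac}(\delta)=0$ and $E_2^{ac}(\delta)=0$, and
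$P_{\Theta_1}-P_{\Theta_2}\in\gS_1$;

{\rm(b2)} $W_1(t)$ and $W_2(t)$ are unitary for a.e.\ $t\in\delta$.

\noindent Then $\cM_1=\cM_2$ on $\bC\setminus\bR$, and all conclusions of
Theorem \ref{th:main} hold. In particular, $A^{(1)}$ and $A^{(2)}$ are unitarily
equivalent and the triplets are similar.
\end{theorem}
\begin{proof}
The families agree in all of $\bC_+$. The hypotheses are symmetric in $j$, so it
suffices to prove that $\cM_1(z)\subset\cM_2(z)$ for $z\in\bC_-$.

Assume (b1). By (F1) there are ordinary triplets
$\{\cK_j,\dot\G_0^{(j)},\dot\G_1^{(j)}\}$ with $\ker\dot\G_0^{(j)}=A^{(j)}_{\Theta_j}$. By
(F3), their Weyl functions $M_j$ satisfy the hypothesis of Lemma \ref{lem:trace}. We have
$\G^{(j)}=Z_j\dot\G^{(j)}$ with isomorphisms $Z_j:\cK_j\oplus\cK_j\to\cG$, so that
\[
\cM_j(z)=Z_j\gr M_j(z),\qquad \Theta_j=Z_j(\{0\}\oplus\cK_j).
\]
Write $Z_2^{-1}Z_1=(X_{kl})_{k,l=0}^1$. The first component of $Z_2^{-1}$ vanishes on
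$\Theta_2$. Hence $X_{01}h$ is the first component of
$Z_2^{-1}(P_{\Theta_1}-P_{\Theta_2})Z_1\{0,h\}$, and so $X_{01}\in\gS_1$. The inclusion
$\cM_1(z)\subset\cM_2(z)$ is equivalent to the vanishing of
\[
D(z)=X_{10}+X_{11}M_1(z)-M_2(z)X_{00}-M_2(z)X_{01}M_1(z).
\]
By Lemma \ref{lem:trace}, each function $(D(z)h,k)$ lies in $\mathcal P(\delta)$. It
vanishes in $\bC_+$, and therefore in $\bC_-$.

Assume (b2). Passing to the boundary in \eqref{incl} with $X=I$, we find that
\[
H_2\ran\Phi_1(t+i0)\perp\ran\Phi_2(t-i0)\qquad\text{for a.e. }t\in\bR .
\]
If $W_j(t)$ is unitary, then $\Phi_j(t+i0)$ and $\Phi_j(t-i0)$ have the same range. So
$H_2\ran\Phi_1(t-i0)\perp\ran\Phi_2(t+i0)$ for a.e.\ $t\in\delta$. The bounded holomorphic
functions $(H_2\Phi_1(z)x,\Phi_2(\bar z)y)$, $z\in\bC_-$, thus have zero boundary values
a.e.\ on $\delta$. They vanish identically, and \eqref{incl} completes the proof.
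\end{proof}

\subsection{The special transforms}
Let $\{\cK,\dot\G_0,\dot\G_1\}$ be an ordinary triplet with Weyl function $M$. Let
$B\in[\cK]$ and $C\in[\cH]$, and let $K:\cH\to\cK$ be an isomorphism. The mappings
\begin{equation}\label{special}
\G_0=K^{-1}(B\dot\G_0-\dot\G_1),\qquad \G_1=K^*\dot\G_0+C\G_0
\end{equation}
define a triplet for $\{A,A\}$ with main operator $\ker(\dot\G_1-B\dot\G_0)$ and Weyl
function \eqref{BKC}; for $C=0$ see \cite[Proposition 3.10]{HMM}. Put
$Q=K^{-1}(\im B)K^{-1*}$. From
$(H\G\wh f,\G\wh f)=2\im(\dot\G_1\wh f,\dot\G_0\wh f)$ we obtain
\begin{equation}\label{Hspecial}
H=\begin{pmatrix}I&-C^*\\0&I\end{pmatrix}
\begin{pmatrix}0&-iI\\ iI&2Q\end{pmatrix}
\begin{pmatrix}I&0\\-C&I\end{pmatrix}.
\end{equation}

\begin{corollary}\label{cor:special}
Let $\Pi_1,\Pi_2$ be of the form \eqref{special}, let $E_j$ be the spectral measure of
$\ker\dot\G_0^{(j)}$, and let
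\begin{equation}\label{eqBKC}
C_1+K_1^*(B_1-M_1(z))^{-1}K_1=C_2+K_2^*(B_2-M_2(z))^{-1}K_2
\end{equation}
on a nonempty open subset of $\bC_+$.

{\rm(i)} If $\dim\cH<\infty$ and $E_1^{ac},E_2^{ac}$ vanish on a common set of positive
Lebesgue measure, then $\Pi_1$ and $\Pi_2$ are similar. If moreover $\dim\cH=1$, they are
unitarily equivalent.

{\rm(ii)} Let $C_1=C_2=0$ and put
\[
\mu_j(h)=\inf_{z\in\bC_+}\im\bigl(M_j(z)K_j^{-1*}h,K_j^{-1*}h\bigr),\qquad h\in\cH .
\]
Then similarity of $\Pi_1$ and $\Pi_2$, their unitary equivalence, and the equality
$\mu_1=\mu_2$ are equivalent to each other.
\end{corollary}
\begin{proof}
(i) Similarity follows from Theorem \ref{th:half}. Let $\dim\cH=1$. By (F3), $M_1$ is
not constant in $\bC_+$. So $T=H_1^{-1}H_2$ has infinitely many invariant lines
$\cM_1(z)$ in $\bC^2$, and hence $T=tI$ with $t>0$. By \eqref{Hspecial}, $\det H_j=-1$.
Thus $t=1$, and $G=I$ by \eqref{spec}.

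(ii) By \eqref{Hspecial},
$H_1^{-1}H_2=\left(\begin{smallmatrix}I&2i(Q_1-Q_2)\\0&I\end{smallmatrix}\right)$ has
spectrum $\{1\}$. By \eqref{spec}, any similarity is unitary. Taking inverses in
\eqref{eqBKC} and continuing analytically, we see that $K_j^{-1}(B_j-M_j(z))K_j^{-1*}$,
$z\in\bC_+$, does not depend on $j$. Hence neither does $(Q_jh,h)-\mu_j(h)$. So
$\mu_1=\mu_2$ if and only if $Q_1=Q_2$, that is, $H_1=H_2$. Now use
Remark \ref{rem:jur}.
\end{proof}

The comparison of imaginary parts in (ii) is taken from \cite[Lemma 3.1]{HMM}. Part (ii)
contains the two cases of \cite[Theorem 3.9]{HMM} quoted in the introduction. Indeed,
agreement in both half-planes gives similarity by Theorem \ref{th:main}, and if
$E_j^{ac}$ is not equivalent to $m$, then $\mu_j=0$ by (F3).

\section{Negative results}
\subsection{Nonsymmetric dual pairs}
Theorem \ref{th:main} requires both dual pairs to be symmetric. Examples of the
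following kind are familiar in system theory, cf.\ \cite{Aro79}.

\begin{example}\label{ex:dual}
Let $s$ be the shift $e_n\mapsto e_{n+1}$ in $\ell^2(\{0,1,\dots\})$ and let
$J_r=rs+r^{-1}s^*$, $r>0$. The restrictions $A_r$ of $J_r$ and $A_r^\top$ of $J_r^*$ to
$\{e_0\}^\perp$ form a dual pair, which is symmetric for $r=1$. The mappings
\[
\G\{f,J_rf+ae_0\}=\{a,-(f,e_0)\},\qquad \G^\top\{g,J_r^*g+be_0\}=\{b,-(g,e_0)\}
\]
on $(A_r^\top)^*$ and $A_r^*$ are surjective and satisfy \eqref{green}. They form a
boundary triplet with main operator $J_r$ and Weyl function $((J_r-z)^{-1}e_0,e_0)$.

Only words with equally many factors $s$ and $s^*$ contribute to $(J_r^ne_0,e_0)$. So the
Weyl functions for $r$ and for $1$ agree for $|z|>r+r^{-1}$. The vector $e_0$ is cyclic for
$J_r$ and for $J_r^*$. Hence the defect subspaces of either operator of the pair at these
points span the whole space, that is, the triplets are minimal. However,
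$r+r^{-1}\in\sigma(J_r)$, as the vectors $e_1+\dots+e_N$ with large $N$ show, while
$\sigma(J_1)=[-2,2]$. So $J_r$ is not similar to $J_1$ for $r\ne1$.
\end{example}

\subsection{Finite deficiency indices}
The next two statements show that \cite[Theorem 3.9]{HMM} does not carry over verbatim to
the functions \eqref{BKC}.

\begin{proposition}\label{pr:two}
Let $A$ be the minimal operator $-d^2/dx^2$ in $L^2(\bR_+,\bC^2)$. There are triplets
$\Pi_{[k]}$, $k>0$, of the form \eqref{special} for $\{A,A\}$ whose Weyl functions are
defined and coincide on $\bC\setminus\bR$, and whose main operators are pairwise not
unitarily equivalent.
\end{proposition}
\begin{proof}
Put $c=1-k^2$, $K=kI$ and
\begin{gather*}
B=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
C=\begin{pmatrix}0&ck^2\\c&0\end{pmatrix},\\
\dot\G_0f=f(0)+c(B+B^*)f'(0),\qquad \dot\G_1f=f'(0).
\end{gather*}
Then $\{\bC^2,\dot\G_0,\dot\G_1\}$ is an ordinary triplet, and \eqref{special} becomes
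\[
\G_0f=\begin{pmatrix}k^{-1}f_2(0)-kf_1'(0)\\-k^{-1}f_2'(0)\end{pmatrix},\qquad
\G_1f=\begin{pmatrix}kf_1(0)\\k^{-1}f_2(0)\end{pmatrix}.
\]
Thus $\Pi_{[k]}=\Pi_{[1]}^G$ with $G^{-1/2}=\diag(k,k^{-1})$, and every Weyl function equals
$(B-i\sqrt z)^{-1}$, where $\im\sqrt z>0$. The main operator of $\Pi_{[k]}$ is given by
$f_1'(0)=k^{-2}f_2(0)$ and $f_2'(0)=0$. Its resolvent at $-1$ is
\[
\begin{pmatrix}R&k^{-2}N\\0&R\end{pmatrix},\qquad (Nh)(x)=-(Rh)(0)e^{-x},
\]
where $R=R^*$ is the resolvent of the scalar Neumann problem. The imaginary part of this
operator has norm $k^{-2}\|N\|/2\neq0$, which determines $k$.
\end{proof}

Here $A$ is simple and densely defined, and no self-adjoint extension has absolutely
continuous spectrum on $(-\infty,0)$. So the restriction $\dim\cH=1$ in
Corollary \ref{cor:special}(i) is necessary.

\begin{proposition}\label{pr:sets}
Let $\bR=\delta_1\cup\delta_2$ be any partition into Borel sets of positive measure. There
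are simple symmetric operators and triplets \eqref{special} with $\cH=\bC$ such that
$E_j^{ac}(\delta_j)=0$ and \eqref{eqBKC} holds in $\bC_+$, while the first main operator
has the eigenvalue $-i$ and the second has real spectrum.
\end{proposition}
\begin{proof}
Put
\[
F_j(z)=\frac1\pi\int_{\bR\setminus\delta_j}\Bigl(\frac1{t-z}-\frac t{1+t^2}\Bigr)dt .
\]
Then $F_1+F_2=i$ in $\bC_+$, $|\im F_j|<1$, and $F_1(i)=i\kappa$ with $\kappa>0$. By (F2),
$M_1=F_1$ and $M_2=-1/F_2$ are Weyl functions of simple symmetric operators. By (F3),
$E_j^{ac}(\delta_j)=0$. With $\beta=1+\kappa$, take
\[
B_1=-i\kappa,\quad K_1=1,\quad C_1=0,\qquad B_2=C_2=i/\beta,\quad K_2=1/\beta .
\]
Both sides of \eqref{eqBKC} equal $(F_2(z)-i\beta)^{-1}$ in $\bC_+$. We have $M_1(-i)=B_1$.
On the other hand $M_2(z)\ne B_2$ for all nonreal $z$, because $F_2(z)\ne i\beta$. Apply
Lemma \ref{lem:prel}(ii).
\end{proof}

\subsection{Infinite deficiency indices}
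We now show that the trace class condition in (b1) cannot be dropped.

\begin{theorem}\label{th:inf}
There are simple symmetric operators $A^{(j)}$ and boundary triplets $\Pi_j$ for
$\{A^{(j)},A^{(j)}\}$, $j\in\{1,2\}$, with the following properties:
\begin{enumerate}\def\labelenumi{\rm(\roman{enumi})}
\item each $A^{(j)}$ has a self-adjoint extension (possibly a relation) in $\gH_j$ with no
absolutely continuous spectrum;
\item the Weyl functions are defined on $\bC\setminus\bR$ and agree in $\bC_+$;
\item for some $\Theta$, the point $-i$ is an eigenvalue of $A^{(1)}_\Theta$ and belongs to
$\rho(A^{(2)}_\Theta)$. In particular, $\Pi_1$ and $\Pi_2$ are not similar.
\end{enumerate}
\end{theorem}

The proof needs two lemmas. For a Borel set $\Delta\subset\bT$ let $\|\cdot\|_\Delta$ be the
norm of $L^2(\Delta,\nu)$. Call $\Delta$ \emph{admissible} if for all $f\in L^2(\bT)$ and
$\varepsilon>0$ there is a polynomial $p=\sum_{n=1}^Nc_n\zeta^n$ whose partial sums
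$p_n=\sum_{l=1}^nc_l\zeta^l$ satisfy
\begin{equation}\label{adm}
\|f-p\|_\Delta<\varepsilon,\qquad
\|f-p_n\|_\Delta<\|f\|_\Delta+\varepsilon\quad(1\le n\le N).
\end{equation}
The polynomials in the next proof are of Men'shov type; the construction follows the idea
of Kozma and Olevski\u{\i} \cite[Section 4]{KO}.

\begin{lemma}\label{lem:set}
There is a Borel set $\Delta$ with $0<\nu(\Delta)<1$ such that both $\Delta$ and
$\bT\setminus\Delta$ are admissible.
\end{lemma}
\begin{proof}
Borel sets modulo null sets form a complete metric space, the distance being the measure
of the symmetric difference. Let $O(f,\varepsilon)$ consist of those $\Delta$ for which some
$p$ satisfies \eqref{adm}. This set is open. We show that it is dense.

Fix $\Delta$ and $\eta\in(0,1)$, and let $I\subset\bT$ be an open arc with $\nu(I)=\eta$. By
Runge's theorem, applied to $1/\zeta$, there is a polynomial $q$ with $q(0)=0$ and
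$|q-1|<\eta$ on $\bT\setminus I$. Let $L=\max_\bT|q|$. Split $\bT$ into arcs $I_1,\dots,I_d$
and choose trigonometric polynomials $u_k$ so that
\[
L\|f\|_{I_k}<\eta\quad(1\le k\le d),\qquad L\sum_k\|u_k-f1_{I_k}\|_\bT<\eta .
\]
Choose integers $r_1<\dots<r_d$ growing so fast that two conditions hold. First, the
frequencies of $t_k(\zeta)=u_k(\zeta)q(\zeta^{r_k})$ are positive and exceed those of
$t_1,\dots,t_{k-1}$. Second, the set $\{\zeta\in I_k:\zeta^{r_k}\in I\}$ has measure less than
$2\eta\nu(I_k)$. Removing these $d$ sets from $\Delta$ gives a set $\Delta'$ within distance
$2\eta$ of $\Delta$. For $0\le l\le d$ we have
\[
\|t_1+\dots+t_l-f1_{I_1\cup\dots\cup I_l}\|_{\Delta'}\le\eta(1+\|f\|_\bT).
\]
Put $p=t_1+\dots+t_d$. Each $p_n$ is $t_1+\dots+t_l$ plus a partial sum of $t_{l+1}$, for some
$l<d$. By Parseval's identity, this partial sum has norm at most
$\|t_{l+1}\|_\bT\le L\|u_{l+1}\|_\bT<2\eta$. Hence
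\[
\|f-p\|_{\Delta'}\le\eta(1+\|f\|_\bT),\qquad
\|f-p_n\|_{\Delta'}\le\|f\|_{\Delta'}+\eta(3+\|f\|_\bT).
\]
So $\Delta'\in O(f,\varepsilon)$ for small $\eta$, which proves density.

It suffices to verify \eqref{adm} for rational $\varepsilon$ and for $f$ in a countable dense
set. By Baire's theorem the admissible sets form a residual set. Since complementation is
an isometry, so do their complements. The intersection of these two residual sets is
dense, and thus contains a set with $0<\nu(\Delta)<1$.
\end{proof}

For $\nu(\Delta)>0$ put $\mathfrak h=L^2(\Delta)\oplus\bC\omega$, where $\omega$ is a unit
vector, and let $\mathfrak d$ be the span of $1_\Delta$ and $\omega$. Let $u$ be the unitary
operator in $\mathfrak h$ which multiplies by $\zeta$ on $L^2(\Delta)$ and fixes $\omega$.
Let $s:e_n\mapsto e_{n+1}$ now be the shift in $\ell^2=\ell^2(\bZ)$, and set
\[
\gH_\Delta=\mathfrak h\otimes\ell^2,\qquad \gD=\mathfrak d\otimes\ell^2,\qquad U=u\otimes s .
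\]
The factor $\ell^2$ turns time dependent perturbations of $u$ into time independent
perturbations of $U$, as in Howland's method \cite{How}.

\begin{lemma}\label{lem:sing}
If $\Delta$ is admissible, then there is a unitary operator $V$ in $\gH_\Delta$, equal to the
identity on $\gD^\perp$, such that $UV$ has no absolutely continuous spectrum.
\end{lemma}
\begin{proof}
Let $\mathcal V$ be the group of unitary operators in $\mathfrak h$ which are the identity on
$\mathfrak d^\perp$.

\emph{Step 1.} For every unit vector $\xi\in\mathfrak h$ and either choice of sign, the vectors
\[
v_Nu^{\pm1}\cdots v_2u^{\pm1}v_1u^{\pm1}\xi,\qquad N\ge1,\ v_n\in\mathcal V,
\]
come arbitrarily close to $\omega$.

Complex conjugation interchanges the two signs, so we consider $u^{-1}$. The products are
unitary, so it suffices to treat a dense set of unit vectors. Let $\xi=f+\alpha\omega$ with
$f\in L^2(\Delta)$ and $\|f\|_\Delta<1$. Take $0<\varepsilon<1-\|f\|_\Delta$ and $p$ as in
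\eqref{adm}. Put $\xi^{(0)}=\xi$ and
\[
\xi^{(n)}=\zeta^{-n}(f-p_n)+\bigl(1-\|f-p_n\|_\Delta^2\bigr)^{1/2}\omega,\qquad 1\le n\le N .
\]
The unit vectors $\xi^{(n)}$ and $u^{-1}\xi^{(n-1)}$ differ by an element of $\mathfrak d$. Hence
$\xi^{(n)}=v_nu^{-1}\xi^{(n-1)}$ for some $v_n\in\mathcal V$. Finally,
$\|\xi^{(N)}-\omega\|<2\varepsilon$.

\emph{Step 2.} Given $v_n\in\mathcal V$, $n\in\bZ$, define unitary operators $w_n$ by $w_0=I$ and
$w_{n+1}=uv_nw_n$, $n\in\bZ$. Let $\{\xi_k\}$ be an orthonormal basis of $\mathfrak h$. Suppose
that $v_0,\dots,v_{n-1}$ have been chosen, and let $k$ be given. Put $v_n=I$ and apply Step 1
to $w_n\xi_k$. Since $u\omega=\omega$, we can continue the sequence so that $w_{n'}\xi_k$ is as
close to $\omega$ as we wish for some $n'>n$. The same can be done in the negative direction,
since $w_{n-1}=v_{n-1}^{-1}u^{-1}w_n$. Treating every $k$ infinitely often in each direction,
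we obtain a sequence $\{v_n\}$ and pairwise disjoint sets $\mathcal Z_k\subset\bZ$, each
unbounded above and below, such that
\begin{equation}\label{sum}
\sum_k\sum_{n\in\mathcal Z_k}\|w_n\xi_k-\omega\|<\infty .
\end{equation}
Define $V_0(\xi\otimes e_n)=v_n\xi\otimes e_n$. The vectors $b_{k,n}=w_n\xi_k\otimes e_n$ form an
orthonormal basis of $\gH_\Delta$, and $UV_0b_{k,n}=b_{k,n+1}$.

\emph{Step 3.} For $n\in\mathcal Z_k$ let $n^-$ be the preceding element of $\mathcal Z_k$. Put
$\omega_n=\omega\otimes e_n$ and
\begin{align*}
V_1&=I+\sum_k\sum_{n\in\mathcal Z_k}(\cdot,b_{k,n})(b_{k,n^-}-b_{k,n}),\\
V_2&=I+\sum_k\sum_{n\in\mathcal Z_k}(\cdot,\omega_n)(\omega_{n^-}-\omega_n).
\end{align*}
Each of these operators permutes an orthonormal system and fixes its orthogonal
complement. So both are unitary, and $V_1-V_2\in\gS_1$ by \eqref{sum}. For each
$n\in\mathcal Z_k$, the operator $UV_0V_1$ permutes the vectors $b_{k,l}$, $n^-<l\le n$,
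cyclically. These finite cycles exhaust the basis, so $UV_0V_1$ has pure point spectrum.

By the Birman--Kre\u{\i}n theorem \cite{BK}, two unitary operators whose difference is of
trace class have unitarily equivalent absolutely continuous parts. Hence $UV_0V_2$ has no
absolutely continuous spectrum. The operator $V=V_0V_2$ is the identity on $\gD^\perp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:inf}]
Let $\Delta$ be admissible with $\nu(\Delta)>0$. The operator $U$ is a bilateral shift, so
$i(I+U)(I-U)^{-1}$ is a self-adjoint operator. Its restriction
\[
A(\Delta)=\bigl\{\{(I-U)f,\ i(I+U)f\}:f\in\gD^\perp\bigr\}
\]
is a closed symmetric operator with $\gN_i=\gD$. It is simple, because the subspaces $U^n\gD$,
$n\in\bZ$, span a dense subset of $\gH_\Delta$. The inverse Cayley transform of the operator
$UV$ from Lemma \ref{lem:sing} is a self-adjoint extension of $A(\Delta)$ with no absolutely
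continuous spectrum.

Apply (F1) to the extension $i(I+U)(I-U)^{-1}$, with $\cK=\ell^2\oplus\ell^2$ and
$\iota(a,b)=1_\Delta\otimes a+\omega\otimes b$. For $z\in\bC_+$ and $\lambda=(z-i)/(z+i)$, the Weyl
function of the resulting ordinary triplet is
\[
i\,\iota^*(U+\lambda)(U-\lambda)^{-1}\iota=N_\Delta(z)\oplus N(z),
\]
where $N(z)=i(s+\lambda)(s-\lambda)^{-1}$ does not depend on $\Delta$, and
\[
N_\Delta(z)=i\nu(\Delta)I+2i\sum_{n\ge1}\lambda^n\Bigl(\int_\Delta\zeta^{-n}d\nu\Bigr)s^{-n}.
\]
Now take $\Delta$ from Lemma \ref{lem:set}, and put $A^{(1)}=A(\Delta)$ and
$A^{(2)}=A(\bT\setminus\Delta)$. Then (i) holds. By the last formula and its adjoint,
\[
N_\Delta(z)+N_{\bT\setminus\Delta}(z)=\pm iI,\qquad z\in\bC_\pm .
\]
Let $\Pi_1$ be the ordinary triplet just constructed for $A^{(1)}$. Let $\Pi_2$ be obtained from
the ordinary triplet for $A^{(2)}$ by composing $\dot\G$ with the isomorphism
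\[
\{(a,b),(a',b')\}\mapsto\{(a,b),(ia-a',b')\}
\]
of $\cK\oplus\cK$. Then $M_{\Pi_2}=(iI-N_{\bT\setminus\Delta})\oplus N$. This equals $M_{\Pi_1}$ in
$\bC_+$ and $M_{\Pi_1}+(2iI\oplus0)$ in $\bC_-$, which proves (ii).

Finally, let $\Theta$ be the graph of $B=-i\nu(\Delta)I\oplus0$. Then
\[
B-M_{\Pi_1}(-i)=0\oplus iI,\qquad B-M_{\Pi_2}(-i)=-2iI\oplus iI,
\]
and (iii) follows from Lemma \ref{lem:prel}(ii).
\end{proof}

\begin{remark}
Theorem \ref{th:inf} shows that some restriction on $P_{\Theta_1}-P_{\Theta_2}$ is needed in
(b1). We do not know whether $\gS_1$ can be replaced there by a larger Schatten class.
\end{remark}

\end{document}
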